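# Liftable jets and equisingular wedges

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, and a variety is a reduced separated $k$-scheme of finite type. Write $\mathcal M$ for the Grothendieck ring of varieties and $[W]$ for the class of a constructible set $W$. Put $\mathbf L=[\mathbf A^1]$ and $\mathcal M_{\rm loc}=\mathcal M[\mathbf L^{-1}]$. The ring $\mathcal M[T]_{\rm loc}\subset\mathcal M_{\rm loc}[[T]]$ is obtained from $\mathcal M_{\rm loc}[T]$ by inverting all $1-\mathbf L^aT^b$ with $a\in\mathbf Z$ and $b\ge1$.

For a variety $X$, let $\mathcal L_n(X)$ and $\mathcal L(X)$ be its reduced schemes of $n$-jets and of arcs. Their points over a field $K$ are $X(K[t]/t^{n+1})$ and $X(K[[t]])$. Let $\pi_n:\mathcal L(X)\to\mathcal L_n(X)$ be the truncation. We give a short proof of the following theorem of Denef and Loeser [D-L, Theorem 1.1].

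**Theorem 1.1.** — *For every variety $X$ over $k$, the sets $\pi_n(\mathcal L(X))$ are constructible, and*
$$P(T)=\sum_{n\ge0}[\pi_n(\mathcal L(X))]\,T^n$$
*lies in $\mathcal M[T]_{\rm loc}$.*

The difficulty is that liftability of a jet is an existential condition. In [D-L] the quantifier is removed by the theorem of Pas [P]. A further argument, based on Greenberg's theorem [G], keeps the computation in $\mathcal M_{\rm loc}$ rather than in its completion. Resolution of singularities and motivic integration then give the result. The later treatments [S] and [C-L] also rest on quantifier elimination or cell decomposition. Denef [D2] found a geometric proof of the theorem of Pas, which depends on weak toroidalization of morphisms. Direct computations of $P(T)$ are known for special classes of singularities, see [N] and [C-G].

Our proof uses no quantifier elimination, cell decomposition or toroidalization. It also needs neither Greenberg's theorem nor a completion of $\mathcal M_{\rm loc}$. Embed $X$ in affine space and consider the condition that the ball with centre $y$ and radius $s$ contains an arc of $X$. We make two observations about it.

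1. There is a polynomial $\Delta(y,s)$ such that the condition persists along every formal family of arcs on which $\Delta$ has constant order. One proves this one variable at a time, by averaging the roots nearest to a given point.
2. The condition is invariant under $y\mapsto y+s\lambda$. Hence $\Delta$ can be replaced by an ideal supported on $s=0$. Once this ideal is principalized, the condition depends only on leading terms along a divisor, and each coefficient of $P(T)$ is a finite sum.

These observations occupy section 2. Section 3 counts jets on smooth varieties, and section 4 proves two classical lemmas. Theorem 1.1 is deduced in section 5, together with its extension to semi-algebraic sets [D-L, Theorem 5.4]. The only deep result used is Hironaka's theorem, which [D-L] uses as well. The other tools are the standard theorems of Puiseux, Hensel, Chevalley, Dickson and Hilbert–Serre.

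Several ingredients come from earlier work. Counting balls in a smooth ambient space goes back to [D1] and [D-L]. That leading terms decide liftability is the principle of [Ba] and of the Tameness Theorem of [D2], which is the closest precursor of our argument. Iterated discriminants and Puiseux's theorem with a parameter belong to Zariski's equisingularity theory, see [Z] and [P-P]. Passing to a nearest root is the basic move of cell decomposition [C], [D1]. The volume in section 3 is Kontsevich's [K], and its behaviour under one blow-up is well known, see [Bl]. What we add is the use of the two observations above in place of quantifier elimination and of the stability argument of [D-L].

## 2. Equisingular wedges

**(2.1)** The letter $K$ denotes an arbitrary algebraically closed extension of $k$. All polynomials, ideals, varieties and constructible sets that we choose are defined over $k$ and do not depend on $K$. Put
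$$R=K[[t,z]],\qquad A=R[1/t],\qquad R_e=K[[t^{1/e},z]],\qquad A_e=R_e[1/t].$$
An *arc* on a variety $Y$ is a point of $Y(K[[t]])$, and a *wedge* is a point of $Y(R)$. A wedge $w$ gives two arcs, $w(t,0)$ and $w(t,t)$. For $a\in A_e$, write $a^0$ for its value at $z=0$.

Call $a\in A_e$ *steady* if it is zero or invertible. Since $t^{1/e}$ is prime in $R_e$, this means that
$$a\in t^rR_e^\times,\qquad r=\operatorname{ord}_ta^0,$$
with the convention $t^\infty=0$. In particular, a steady element has the same leading term at $z=0$ and at $z=t$. An element of $A$ that is steady in $A_e$ is steady in $A$.

If $\mathcal F$ is a set of polynomials in $p$ variables, a point $w\in A^p$ is *$\mathcal F$-equisingular* if $f(w)$ is steady for all $f\in\mathcal F$.

**Proposition 2.2.** — *Let $\mathcal F\subset k[y,u]$ be finite, where $y=(y_1,\dots,y_p)$ and $u=(u_1,\dots,u_q)$. There is a finite set $\mathcal G\subset k[y]$ with the following property. For every $\mathcal G$-equisingular $w\in A^p$ and every $\xi_0\in K((t))^q$, there is $\xi\in A^q$ such that $\xi^0=\xi_0$ and $(w,\xi)$ is $\mathcal F$-equisingular.*

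*Proof.* — By induction we may assume $q=1$. For a point $y$ with coordinates in an extension of $k$, let $\Pi_y(u)$ be the product of the nonzero polynomials among the $f(y,u)$, $f\in\mathcal F$. Its number of distinct roots is determined by its degree and by the rank of the Sylvester matrix of $\Pi_y$ and $\Pi_y'$. Let $\mathcal G$ consist of the coefficients of all $f\in\mathcal F$, viewed as polynomials in $u$, and of the minors of the finitely many Sylvester matrices that can occur. Then the number of distinct roots of $\Pi_y$ depends only on which elements of $\mathcal G$ vanish at $y$.

Let $w$ be $\mathcal G$-equisingular. Each nonzero $f(w,u)$ has invertible leading coefficient. As $A$ is factorial, the monic squarefree part $Q$ of $\Pi_w$ lies in $A[u]$. It divides $\Pi_w$, and $\Pi_w$ divides a power of $Q$. For any maximal ideal $\mathfrak m$ of $A$, the same elements of $\mathcal G$ vanish at $w$ and at $w\bmod\mathfrak m$. So $Q\bmod\mathfrak m$ still has $\deg Q$ distinct roots, and the discriminant of $Q$ is invertible.

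By Lemma 4.1 below, the roots of $Q$ lie in some $A_e$. Their differences are steady, because the nonzero ones divide the discriminant. Each nonzero $f(w,u)$ is a unit times a product of factors $u-c$, with $c$ a root of $Q$. It therefore suffices to find $\xi\in A$ such that $\xi^0=\xi_0$ and $\xi-c$ is steady for every root $c$.

If $Q=1$, take $\xi=\xi_0$. Otherwise call a root $c$ *nearest* if $\operatorname{ord}_t(\xi_0-c^0)$ is maximal, and let $\bar c$ be the mean of the nearest roots. The automorphisms $t^{1/e}\mapsto\zeta t^{1/e}$, $\zeta^e=1$, permute the nearest roots, so $\bar c\in A$. Put
$$\xi=\xi_0+\bar c-\bar c^{\,0}.$$
Let $c$ be any root and let $r=\operatorname{ord}_t(\xi_0-c^0)$. If $c'$ is a nearest root, then $\operatorname{ord}_t(c'-c)^0\ge r$. Since $c'-c$ is steady, it lies in $t^rR_e$. Averaging gives $\bar c-c\in t^rR_e$, and therefore
$$\xi-c=(\xi_0-c^0)+\bigl((\bar c-c)-(\bar c-c)^0\bigr)\in t^rR_e^\times+z\,t^rR_e=t^rR_e^\times .$$
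Thus $\xi-c$ is steady. ∎

**(2.3)** Let $X\subset\mathbf A^N$ be a closed subvariety with equations $f_1,\dots,f_l$. Put $d=N+1$, and use coordinates $(y,s)=(y_1,\dots,y_N,s)$ on $\mathbf A^d$. For $n\ge0$, let $S_n$ be the set of arcs $(y,s)$ such that $s$ has leading term $t^{n+1}$ and
$$y=x+su\qquad\text{for some } x\in X(K[[t]]),\ u\in K[[t]]^N .$$
The second condition says that the $n$-jet of $y$ lifts to an arc on $X$. Put $S=\bigcup_nS_n$.

**Proposition 2.3.** — *There is an ideal $\mathfrak a\subset k[y,s]$, whose zero locus is the hyperplane $s=0$, with the following property. Let $w$ be a wedge on $\mathbf A^d$ along which $\mathfrak a$ generates $t^rR$ for some $r\in\mathbf N$. If $w(t,0)\in S$, then $w(t,t)\in S$.*

*Proof.* — Apply Proposition 2.2 to
$$\mathcal F=\{s,\ u_1,\dots,u_N,\ f_1(y-su),\dots,f_l(y-su)\},$$
eliminating $u$. Let $\Delta(y,s)$ be the product of $s$ and the nonzero elements of $\mathcal G$.

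Suppose first that $w=(y,s)$ is a wedge such that $w(t,0)\in S$ and $\Delta(w)$ is invertible in $A$. Then $w$ is $\mathcal G$-equisingular. Write $y^0=x_0+s^0u_0$ as in the definition of $S$, and extend $u_0$ to $u\in A^N$ by Proposition 2.2. Each $u_i$ is steady and $\operatorname{ord}_tu_i^0\ge0$, so $u\in R^N$. Each $f_j(y-su)$ is steady and vanishes at $z=0$, so it is zero. Finally, $s$ is steady. Setting $z=t$, we obtain $w(t,t)\in S$.

Now expand
$$\Delta(y+s\lambda,s)=\sum_{\alpha\in\mathbf N^N}\Delta_\alpha(y,s)\,\lambda^\alpha .$$
All the $\Delta_\alpha$ are divisible by $s$. Choose a monomial $y^\beta$ of maximal total degree occurring in $\Delta$. Then $\Delta_\beta$ is a nonzero polynomial in $s$ alone, say $\Delta_\beta=s^pv(s)$ with $v(0)\neq0$. Let $\mathfrak a$ be generated by $s^p$ and all the $\Delta_\alpha$. Its zero locus is $s=0$.

Let $w=(y,s)$ be as in the statement, with $w(t,0)\in S$. Then $s$ vanishes at $t=z=0$, so $v(s)\in R^\times$, and the $\Delta_\alpha(w)$ alone generate $t^rR$. Write $\Delta_\alpha(w)=t^r\delta_\alpha$. Some $\delta_\alpha$ is a unit, so there is $\lambda\in K^N$ with $\sum_\alpha\delta_\alpha(0,0)\lambda^\alpha\ne0$. The wedge $w'=(y+s\lambda,s)$ then satisfies $\Delta(w')\in t^rR^\times$. Since $S$ is invariant under $(y,s)\mapsto(y\pm s\lambda,s)$, the first case applies to $w'$ and gives $w(t,t)\in S$. ∎

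## 3. Counting jets on smooth varieties

**(3.1)** Let $Y$ be smooth of pure dimension $d$. It is covered by open sets $U$ with *coordinates*, that is, with étale maps $U\to\mathbf A^d$. The coordinates can be adapted to a given smooth subvariety or simple normal crossings divisor. A jet or an arc on $U$ amounts to its origin together with the coefficients of the positive powers of $t$ in the coordinates. In particular, $\mathcal L_q(U)=U\times\mathbf A^{qd}$.

A set $C$ of arcs on $Y$, given for all $K$, is a *cylinder* if $C=\pi_q^{-1}(C_q(K))$ for some $q$ and some constructible set $C_q\subset\mathcal L_q(Y)$. By the description above,
$$\operatorname{vol}(C)=[C_q]\,\mathbf L^{-qd}\in\mathcal M_{\rm loc}$$
does not depend on $q$ and is finitely additive.

**Lemma 3.2.** — *Let $b:Y'\to Y$ be the blow-up of a smooth irreducible centre of codimension $c$. Let $C$ be a cylinder on $Y'$ all of whose arcs have the same contact order $e<\infty$ with the exceptional divisor. Then $b(C)$ is a cylinder, and $\operatorname{vol}(b(C))=\mathbf L^{-(c-1)e}\operatorname{vol}(C)$.*

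*Proof.* — The map $b$ is injective on $C$, so we may partition $C$ according to the origins of its arcs. Away from the centre there is nothing to prove. We may thus assume that $C$ lies in one chart $U'\to U$ of the blow-up, obtained by étale base change from
$$(y_1,\dots,y_d)=(x_1,\ x_1x_2,\dots,x_1x_c,\ x_{c+1},\dots,x_d).$$
Take $q\ge e$ large enough to define $C$. Let $V'$ be the variety of $q$-jets on $U'$ with $\operatorname{ord}_tx_1=e$. Let $V$ be the variety of $(q+e)$-jets on $U$ with $\operatorname{ord}_ty_1=e\le\operatorname{ord}_ty_i$ for $2\le i\le c$. The arcs on $U$ whose jets lie in $V$ are exactly the images of the arcs on $U'$ whose jets lie in $V'$.

Given $y_1$ modulo $t^{q+e+1}$, knowing $y_i$ modulo $t^{q+e+1}$ is the same as knowing $x_i=y_i/y_1$ modulo $t^{q+1}$, for $2\le i\le c$. Hence
$$V\simeq V'\times\mathbf A^{e(d-c+1)},$$
where the second factor records the last $e$ coefficients of $y_1,y_{c+1},\dots,y_d$. It follows that $b(C)$ is the cylinder over $C_q\times\mathbf A^{e(d-c+1)}$. Its volume is $[C_q]\,\mathbf L^{e(d-c+1)-(q+e)d}$, as claimed. ∎

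**(3.3)** By a *pair* $(Y,E)$ we mean a smooth variety with a simple normal crossings divisor. Let $E_i$, $i\in I$, be the irreducible components of $E$, and let $\sigma_i$ be the canonical section of $\mathcal O(E_i)$. Let $\widetilde Y$ be the variety of tuples $(p,(v_i)_{i\in I})$, where $p\in Y$ and $v_i$ is a nonzero vector in the fibre of $\mathcal O(E_i)$ at $p$.

For an arc $\gamma$ not contained in $E$, write $\gamma^*\sigma_i=t^{m_i}\tau_i$ with $\tau_i(0)\neq0$, and put
$$m(\gamma)=(m_i)\in\mathbf N^I,\qquad\rho(\gamma)=\bigl(\gamma(0),(\tau_i(0))\bigr)\in\widetilde Y(K).$$
We call $(m(\gamma),\rho(\gamma))$ the *leading data* of $\gamma$. They record the origin of $\gamma$ and the leading terms of local equations of the $E_i$.

For $J\subset I$, let $\mathbf N_J\subset\mathbf N^I$ be the set of vectors with support exactly $J$. Let $\widetilde Y_J\subset\widetilde Y$ be defined by $\sigma_i(p)=0$ for $i\in J$ and $v_i=\sigma_i(p)$ for $i\notin J$.

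**Lemma 3.3.** —

*(a) The leading data of arcs form the set $\bigcup_J\mathbf N_J\times\widetilde Y_J(K)$. If $Y$ has pure dimension $d$, if $m\in\mathbf N_J$ and if $W\subset\widetilde Y_J$ is constructible, then the arcs with $m(\gamma)=m$ and $\rho(\gamma)\in W$ form a cylinder $C(m,W)$ of volume $[W]\,\mathbf L^{-\sum m_i}$.*

*(b) Let $(Z,D)$ be a second pair and $g:Z\to Y$ a morphism with $g^{-1}(E)\subset D$. There are a matrix $g_*$ over $\mathbf N$ and a morphism $\tilde g:\widetilde Z\to\widetilde Y$ such that $m(g\gamma)=g_*m(\gamma)$ and $\rho(g\gamma)=\tilde g(\rho(\gamma))$ for all arcs $\gamma$ not contained in $D$.*

*(c) If $\gamma$ and $\gamma'$ have the same leading data, there is a wedge $w$ on $Y$ with $w(t,0)=\gamma$ and $w(t,t)=\gamma'$, along which the ideal of each $E_i$ generates $t^{m_i}R$.*

*Proof.* — For (a) and (c) we work on an open set with coordinates $x_1,\dots,x_d$, such that each $E_i$ meeting it is defined by one of the coordinates.

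(a) Here $\widetilde Y_J$ is the product of $\mathbf G_m^J$ with the set of points lying on $E_i$ exactly for $i\in J$. Take $q\ge\max m_i$. The leading data prescribe the origin of a $q$-jet and $\sum m_i$ of its $qd$ remaining coefficients. The other coefficients are free. So $C(m,W)$ is the cylinder over $W\times\mathbf A^{qd-\sum m_i}$.

(b) Write $g^*E_i=\sum_ja_{ij}D_j$. The isomorphisms $g^*\mathcal O(E_i)\simeq\bigotimes_j\mathcal O(D_j)^{\otimes a_{ij}}$ match the canonical sections. Take $g_*=(a_{ij})$ and $\tilde g(p,(v_j))=\bigl(g(p),(\bigotimes_jv_j^{\otimes a_{ij}})_i\bigr)$.

(c) Let $w$ be the wedge with origin $\gamma(0)=\gamma'(0)$ and coordinates
$$x_j(w)=x_j(\gamma)+\frac zt\bigl(x_j(\gamma')-x_j(\gamma)\bigr)\in R.$$
If $x_j$ defines $E_i$, the difference in brackets is divisible by $t^{m_i+1}$. Hence $x_j(w)\in t^{m_i}R^\times$. ∎

Applying (b) with target $(\mathbf A^1,0)$ gives a fact that we shall use in section 5.

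**(3.4)** *If $f$ is a regular function on $Z$ whose zeros lie in $D$, then the order of $f(\gamma)$ is a linear form in $m(\gamma)$, and its leading coefficient is a regular function of $\rho(\gamma)$.*

## 4. Two classical lemmas

The first lemma, already used in section 2, is Puiseux's theorem with a parameter. The proof uses the stability of integral closure under derivations, an idea found in [Se].

**Lemma 4.1.** — *A monic polynomial $Q\in A[u]$ with invertible discriminant splits into linear factors over some $A_e$.*

*Proof.* — After multiplying the roots by a power of $t$, we may assume $Q\in R[u]$. At $z=0$ the roots of $Q$ are simple. By the theorems of Puiseux and Hensel, $Q$ therefore splits over a ring $B_1=K((t^{1/e}))[[z]]$. By Puiseux's theorem, it also splits over a field $B_2=K'((t^{1/e'}))$, where $K'$ is an algebraic closure of $K((z))$. The derivation $\partial=\partial/\partial z$ of $A$ extends to both. On $B_2$ it acts on the coefficients, through its extension to $K'$.

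Since $\partial Q/\partial u$ is invertible modulo $Q$, implicit differentiation gives polynomials $H_j\in A[u]$ such that $\partial^jc=H_j(c)$ for every root $c$ in either ring. Let $\chi_j$ be the characteristic polynomial of multiplication by $H_j$ on $A[u]/(Q)$. In either ring, $\chi_j$ is the product of the linear factors with roots $\partial^jc$.

In $B_2$ the roots $c$ have nonnegative order in $t$, hence so do the $\partial^jc$. Thus the coefficients of $\chi_j$, which lie in $A$, lie in $R$.

Now let $c$ be a root in $B_1$. Setting $z=0$ in $\chi_j(\partial^jc)=0$ shows that $(\partial^jc)|_{z=0}$ is integral over $K[[t]]$. So it lies in $K[[t^{1/e}]]$. This holds for every $j\ge0$, and Taylor's formula gives $c\in R_e$. ∎

**(4.2)** Call a subset of $\mathbf N^I$ *elementary* if it has the form
$$\Lambda=\{\varphi\ell\ :\ \ell\in\mathbf N^p,\ M\ell=b\},$$
where $\varphi$ is a matrix over $\mathbf N$, and $M$ and $b$ have integer entries. The image of an elementary set under a matrix over $\mathbf N$ is elementary. So is the intersection of two elementary sets, as one sees by adding the equation $\varphi\ell=\varphi'\ell'$. Slack variables show that any system of linear inequalities and congruences defines an elementary set. In particular, $\mathbf N_J$ is elementary.

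**Lemma 4.2.** — *Let $\Lambda\subset\mathbf N^I$ be elementary and let $\mathbf T=(T_i)_{i\in I}$ be variables. Then $\sum_{m\in\Lambda}\mathbf T^m$ is the quotient of an element of $\mathbf Z[\mathbf T]$ by a product of factors $1-\mathbf T^c$, with $c\in\mathbf N^I\setminus\{0\}$.*

*Proof.* — Every solution in $\mathbf N^p$ of $M\ell=b$ is a minimal solution plus a sum of minimal nonzero solutions of $M\ell=0$. By Dickson's lemma, there are finitely many minimal solutions of each kind. Let $c_1,\dots,c_r$ be the nonzero images under $\varphi$ of those of the second kind. The $\mathbf Q$-span of the monomials $\mathbf T^m$, $m\in\Lambda$, is then a finitely generated $\mathbf N^I$-graded module over $\mathbf Q[\mathbf T^{c_1},\dots,\mathbf T^{c_r}]$. Our sum is its Hilbert series, so the Hilbert–Serre theorem applies. ∎

## 5. Proof of Theorem 1.1 and a generalization

**(5.1)** We use Hironaka's theorem in the following two forms, see [H] and [Ko, Chapter 3].

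- Every integral variety is the target of a proper birational morphism from a smooth variety.
- Let $\mathfrak b$ be a nonzero coherent ideal on a smooth integral variety. There is a sequence of blow-ups, with smooth irreducible centres lying over the zero locus of $\mathfrak b$, after which $\mathfrak b$ becomes the ideal of a divisor whose support has simple normal crossings.

**(5.2)** *Proof of Theorem 1.1.* — An arc lies in an open subset as soon as its origin does. By inclusion–exclusion over a finite affine open cover, whose intersections are again affine, we may assume that $X$ is closed in $\mathbf A^N$. We use the notation of (2.3).

*Step 1: membership in $S$ depends only on leading data.* Let $h:Y\to\mathbf A^d$ be the sequence of blow-ups that (5.1) provides for the ideal $\mathfrak a$ of Proposition 2.3. Let $E=\bigcup_{i\in I}E_i$ be the locus $s=0$ in $Y$. Then $(Y,E)$ is a pair, and the divisor of $s$ is $\sum\mu_iE_i$ with all $\mu_i\ge1$. Since $h$ is proper and is an isomorphism over $s\ne0$, it is bijective on arcs with $s\neq0$.

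Suppose that $\gamma$ and $\gamma'$ have the same leading data and that $h\gamma\in S$. Along the wedge of Lemma 3.3(c), the ideal $\mathfrak a$ is generated by a power of $t$. Proposition 2.3 gives $h\gamma'\in S$.

*Step 2: the leading data that occur.* Let $V$ be the reduced fibre product of $h$ with
$$X\times\mathbf A^N\times\mathbf A^1\longrightarrow\mathbf A^d,\qquad(x,u,s)\longmapsto(x+su,s).$$
By the definition of $S$, the arcs in $h^{-1}(S)$ are the images of those arcs on $V$ along which $s$ has positive order and leading coefficient $1$.

There are a pair $(Z,D)$ and a morphism $Z\to V$ such that $D$ is the locus $s=0$ and every arc on $V$ with $s\ne0$ lifts to $Z$. Indeed, apply both parts of (5.1) to each irreducible component of $V$ on which $s$ is not identically zero. By properness, all arcs with $s\neq0$ lift, except possibly those contained in a closed subvariety of smaller dimension. Repeat with that subvariety, and let $Z$ be the disjoint union of all the resolutions.

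Let $g:Z\to Y$ be the induced morphism, so that $g^{-1}(E)=D$. For a nonempty set $J$ of components of $D$, let $\widetilde Z^1_J\subset\widetilde Z_J$ be the locus where the leading coefficient of $s$ equals $1$. It is closed by (3.4). Put
$$\Lambda_J=g_*(\mathbf N_J),\qquad W_J=\tilde g(\widetilde Z^1_J).$$
The set $\Lambda_J$ is elementary, and $W_J$ is constructible by Chevalley's theorem. By Lemma 3.3(a) and (b), the leading data of the arcs in $h^{-1}(S)$ form the set $\bigcup_J\Lambda_J\times W_J(K)$.

For $m\in\mathbf N^I$, let $W(m)$ be the union of those $W_J$ for which $m\in\Lambda_J$. Step 1 now gives
$$h^{-1}(S_n)=\bigsqcup_{\mu\cdot m=n+1}C(m,W(m)).\tag{1}$$
This union is finite, since all $\mu_i\ge1$.

*Step 3: counting.* Let $c_j$ be the codimension of the $j$-th centre of $h$, and let $F_j$ be the pull-back to $Y$ of its exceptional divisor. Each $F_j$ is supported on $E$, so its contact order is constant on $C(m,W(m))$. Define integers $\nu_i$ by
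$$\sum_j(c_j-1)F_j=\sum_i(\nu_i-1)E_i .$$
Apply Lemma 3.3(a), and then Lemma 3.2 to each blow-up in turn. By (1), the set $S_n$ is a cylinder, and
$$\operatorname{vol}(S_n)=\sum_{\mu\cdot m=n+1}[W(m)]\,\mathbf L^{-\nu\cdot m}.\tag{2}$$

Identify $\mathcal L_n(\mathbf A^N)$ with the space of polynomial vectors $y$ of degree at most $n$. Since $S_n$ is a cylinder, the condition $(y,t^{n+1})\in S_n$ defines a constructible subset of this space. For every $K$, its $K$-points are the $n$-jets of arcs on $X$. So this constructible set is $\pi_n(\mathcal L(X))$.

It follows that $S_n$ is the cylinder over $\pi_n(\mathcal L(X))\times\mathbf A^N$ at level $n+1$. Thus
$$\operatorname{vol}(S_n)=[\pi_n(\mathcal L(X))]\,\mathbf L^{N-(n+1)d}.$$
Comparing with (2), we get
$$T\,P(T)=\mathbf L^{-N}\sum_{m\in\mathbf N^I}[W(m)]\,\mathbf L^{(d\mu-\nu)\cdot m}\,T^{\mu\cdot m}.$$
Now expand $[W(m)]$ by inclusion–exclusion. With $\mathcal J$ running over the nonempty collections of indices $J$, this gives
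$$T\,P(T)=\mathbf L^{-N}\sum_{\mathcal J}(-1)^{|\mathcal J|-1}\Bigl[\bigcap_{J\in\mathcal J}W_J\Bigr]\sum_{m\in\bigcap_{J\in\mathcal J}\Lambda_J}\mathbf L^{(d\mu-\nu)\cdot m}\,T^{\mu\cdot m}.\tag{3}$$

Apply Lemma 4.2 to each inner sum, and substitute $T_i=\mathbf L^{d\mu_i-\nu_i}T^{\mu_i}$. We find that $T\,P(T)$ is a polynomial over $\mathcal M_{\rm loc}$ divided by a product of factors $1-\mathbf L^aT^b$ with $b\ge1$. The numerator has zero constant term, so it is divisible by $T$. Hence $P(T)\in\mathcal M[T]_{\rm loc}$. ∎

**(5.3)** Following [D-L], a subset $B\subset\mathcal L(X)$ is *semi-algebraic* if, on each member of some affine open cover of $X$, it is defined by a finite boolean combination of conditions
$$\operatorname{ord}_tg_i\ge\operatorname{ord}_tg_j+a,\qquad\operatorname{ord}_tg_i\equiv a\ \ (\mathrm{mod}\ b),\qquad\psi(\overline{ac}\,g_1,\dots,\overline{ac}\,g_p)=0 .$$
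Here the $g_i$ are regular functions, $a$ and $b$ are integers, and $\psi$ is a polynomial over $k$. The symbol $\overline{ac}$ denotes the leading coefficient, with $\overline{ac}\,0=0$.

**Theorem 5.3** ([D-L, Theorem 5.4]). — *If $B\subset\mathcal L(X)$ is semi-algebraic, then the sets $\pi_n(B)$ are constructible and $\sum_n[\pi_n(B)]\,T^n$ lies in $\mathcal M[T]_{\rm loc}$.*

*Proof.* — As before, we may assume that $X$ is closed in $\mathbf A^N$ and that $B$ is defined by one boolean combination, with polynomials $g_i$. In the definition of $S_n$, require $x\in B$. Only two changes are needed.

First, add the polynomials $g_i(y-su)$ to $\mathcal F$ in the proof of Proposition 2.3. Their values on the lifted wedge are steady, so they have the same leading terms at $z=0$ and at $z=t$. Thus the proposition still holds, and so does Step 1.

Second, when resolving a component in Step 2, principalize the product of $s$ and of those $g_i(x)$ that are not identically zero on it. Let $D$ be the zero locus of this product. The same induction on dimension lifts every arc on $V$ with $s\ne0$ to an arc on $Z$ not contained in $D$, and $g^{-1}(E)\subset D$.

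On each connected component of $Z$, either $g_i(x)$ is zero or (3.4) applies to it. So the conditions on $x$ and $s$ are conditions on leading data. They define a finite union of products $\Lambda\times W$, where $\Lambda\subset\mathbf N_J$ is given by linear inequalities and congruences, and $W\subset\widetilde Z_J$ is constructible. Use the sets $g_*(\Lambda)$ and $\tilde g(W)$ in place of $\Lambda_J$ and $W_J$. Then (1) holds, and Step 3 is unchanged. ∎
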